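\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mbar}{\overline{\operatorname{M}}_{0,n}}
\newcommand{\Mo}{\operatorname{M}_{0,n}}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\vn}{\vec{\nu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of critical level duality for conformal blocks}
\author{Claude}
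\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality of Belkale, Gibney and Mukhopadhyay between critical level conformal blocks bundles on $\Mbar$ is derived from a determinant with two equal rows, together with factorization and the Pieri rule for one box. Quantum cohomology, quot schemes and generalized theta functions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

On the moduli space $\Mbar$ of stable pointed rational curves, the conformal blocks bundle $\bV_{\sL_{r+1},\vl,\ell}$ is a quotient of the constant bundle $\bA_{\sL_{r+1},\vl}$ whose fiber is the space of coinvariants
$$A_{\sL_{r+1},\vl}=(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n})_{\sL_{r+1}}.$$
Belkale, Gibney and Mukhopadhyay \cite{BGM15} showed that the quotient map is an isomorphism once $\ell$ exceeds a bound which they call the critical level. Their main theorem identifies the kernel at the critical level itself: it is dual to the conformal blocks bundle obtained by exchanging $r$ with $\ell$ and transposing the Young diagrams.

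Here we give a short proof of this theorem, for all ranks, levels and weights, and over all of $\Mbar$. The isomorphism we obtain is theirs, up to a nonzero constant (Section \ref{comparison}).

\subsection{Definitions and statements}

\subsubsection{Notation}
We work over $\C$, with $r,\ell\geq 1$ and $n\geq 3$. A Young diagram $\lambda$ has rows $\lambda^{(1)}\geq\lambda^{(2)}\geq\cdots$, number of boxes $|\lambda|$, and transpose $\lambda^T$. The empty diagram is allowed, and $\square$ is the diagram with one box.

Let $V=\C^{r+1}$. If $\lambda$ has at most $r+1$ rows, $V_\lambda$ is the irreducible polynomial $\GL(V)$-module of highest weight $\lambda$. We write $V_{\vl}=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. Deleting a column of length $r+1$ does not change $V_\lambda$ as an $\sL_{r+1}$-module, and $\lambda$ is \emph{normalized} if it has no such column. Let $\theta=(1,0,\dots,0,-1)$ be the highest root, so that $(\lambda,\theta)=\lambda^{(1)}-\lambda^{(r+1)}$. The set $P_\ell(\sL_{r+1})$ consists of the dominant integral weights with $(\lambda,\theta)\leq\ell$.

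\subsubsection{The critical level}

\begin{definition}[{\cite[Definition 1.1]{BGM15}}]
If the $\lambda_i$ are normalized and $\sum|\lambda_i|$ is a multiple of $r+1$, the \emph{critical level} is
$c(\sL_{r+1},\vl)=-1+\frac{1}{r+1}\sum_{i=1}^n|\lambda_i|$.
\end{definition}

We prove the next three statements, which are Proposition 1.3, Proposition 1.6 and Theorem 1.8 of \cite{BGM15}. In each of them $\vl\in P_\ell(\sL_{r+1})^n$ is given by normalized diagrams.

\begin{proposition}\label{vanishing}
If $\ell>c(\sL_{r+1},\vl)$, then $\bV_{\sL_{r+1},\vl,\ell}=\bA_{\sL_{r+1},\vl}$.
\end{proposition}

\begin{proposition}\label{identities}
If $\ell=c(\sL_{r+1},\vl)$, then
\begin{enumerate}
\item[(a)] $\rk\bV_{\sL_{r+1},\vl,\ell}+\rk\bV_{\sL_{\ell+1},\vl^T,r}=\rk\bA_{\sL_{r+1},\vl}=\rk\bA_{\sL_{\ell+1},\vl^T}$;
\item[(b)] $c_1(\bV_{\sL_{r+1},\vl,\ell})=c_1(\bV_{\sL_{\ell+1},\vl^T,r})$.
\end{enumerate}
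\end{proposition}

\begin{theorem}\label{main}
If $\ell=c(\sL_{r+1},\vl)$, then the natural pairing of $A_{\sL_{r+1},\vl}$ with $A_{\sL_{\ell+1},\vl^T}$, given by the determinant \eqref{pairing}, is perfect and induces an isomorphism of vector bundles on $\Mbar$
$$\bA_{\sL_{r+1},\vl}^*\,\big/\,\bV_{\sL_{r+1},\vl,\ell}^*\ \xrightarrow{\ \sim\ }\ \bV_{\sL_{\ell+1},\vl^T,r}.$$
\end{theorem}

For $r=1$, the vanishing and the identity of divisors go back to Fakhruddin \cite{Fak12}.

\subsection{A note on the method, and on earlier work}

The only earlier proof of Theorem \ref{main} known to us is the original one \cite[Sections 8--12]{BGM15}. There the pairing is shown to be perfect by Schubert calculus \cite{Bel04}. The rank identity is turned into an enumerative problem by Witten's dictionary \cite{Wit95,Bel08}, and is proved by degenerating a quot scheme. Finally, the duals of the two conformal blocks bundles are shown to be orthogonal by viewing them as generalized theta functions \cite{Pau96}.

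Our proof works with the \emph{kernels} of the two maps $\bA\to\bV$ instead. They are orthogonal because a determinant has two equal rows (Lemma \ref{rows}). It follows that the difference between the two sides of the rank identity is nonnegative. Factorization shows that this difference satisfies the Pieri rule for diagrams in an $r\times\ell$ rectangle (Lemma \ref{recursion}). Since $(r+1)(\ell+1)$ boxes do not fit in that rectangle, nonnegativity then forces the difference to be zero. No formula for either rank is used.

Several ingredients have precedents. The weight argument of Lemma \ref{weights} appears in \cite[Section 3.1]{BGM16} for part (b), and in \cite[Section 2.2]{RV11} for tensor powers of $V$. The substitution made in Lemma \ref{rows} is used in \cite[Section 2.3]{RV11} to describe conformal blocks for a single Lie algebra. The pairing \eqref{pairing} is classical; it belongs to skew Howe duality \cite{How95}. The Pieri rule at level $\ell$ is well known (see e.g.\ \cite{GW90}), and we rederive the case we need. Factorization of critical level bundles is analyzed in \cite{CGH21} for a different purpose, a comparison with Gromov--Witten divisors. What we believe to be new is the direct proof that the kernels are orthogonal, and the deduction of the rank identity from the resulting inequality.

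\section{Background}

\subsection{Conformal blocks}
We quote three basic facts. They hold for every level $\ell$ and all weights in $P_\ell(\sL_{r+1})$. For brevity write $A(\vl)$, $\bA(\vl)$ and $\bV(\vl)$ for $A_{\sL_{r+1},\vl}$, $\bA_{\sL_{r+1},\vl}$ and $\bV_{\sL_{r+1},\vl,\ell}$. Let $e\in\sL_{r+1}$ be the highest root vector
$$e(v^{(1)},\dots,v^{(r+1)})=(v^{(r+1)},0,\dots,0).$$

\begin{enumerate}
\item[(CB1)] $\bV(\vl)$ is a vector bundle on $\Mbar$, and the natural map $\bA(\vl)\to\bV(\vl)$ is surjective. The rank does not depend on the order of the weights. See \cite{TUY89} and \cite[Lemma 2.5]{Fak12}.
\item[(CB2)] At the point of $\Mo$ given by distinct $z_1,\dots,z_n\in\C$, the kernel of this map is the image in $A(\vl)$ of $T^{\ell+1}V_{\vl}$. Here $T=\sum_i z_ie_i$, and $e_i$ is $e$ acting on the $i$th tensor factor. See \cite[Proposition 4.1]{Bea96} and \cite[Section 1.1]{FSV95}.
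\item[(CB3)] (Factorization.) If $\vn$ has at least two entries, and $\eta^*$ denotes the highest weight of $V_\eta^*$, then
$$\rk\bV(\mu_1,\mu_2,\vn)=\sum_{\eta\in P_\ell(\sL_{r+1})}\rk\bV(\mu_1,\mu_2,\eta^*)\cdot\rk\bV(\eta,\vn).$$
See \cite{TUY89} and \cite[Proposition 2.4]{Fak12}.
\end{enumerate}

\subsection{Representations of the general linear group}
The following can be found in \cite[Lectures 4, 6 and 15]{FH91}.

\begin{enumerate}
\item[(R1)] (Schur--Weyl duality.) As a $\GL(V)\times S_d$-module, $V^{\otimes d}=\bigoplus_\lambda V_\lambda\otimes S^\lambda$. The sum is over diagrams with $d$ boxes and at most $r+1$ rows, and each $S^\lambda$ is irreducible.
\item[(R2)] Number the boxes of such a $\lambda$, and let $R,C\subseteq S_d$ be its row and column groups. A nonzero multiple $c_\lambda$ of the Young symmetrizer $\bigl(\sum_{g\in R}g\bigr)\bigl(\sum_{h\in C}\sgn(h)h\bigr)$ is idempotent, and $c_\lambda V^{\otimes d}\cong V_\lambda$.
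\item[(R3)] (Pieri rule.) If $\mu$ has at most $r$ rows, then $V_\mu\otimes V=\bigoplus_{\lambda\in\mu+\square}V_\lambda$, where $\mu+\square$ is the set of all diagrams obtained by adding one box to $\mu$.
\end{enumerate}

\section{Vanishing above the critical level}

Part (a) of the next lemma gives Proposition \ref{vanishing}.

\begin{lemma}\label{weights}
Let $\vl\in P_\ell(\sL_{r+1})^n$. Then $\bV(\vl)=\bA(\vl)$ if either
$$\textup{(a)}\ \ \sum_i|\lambda_i|<(r+1)(\ell+1),\qquad\text{or}\qquad\textup{(b)}\ \ \sum_i(\lambda_i,\theta)<2(\ell+1).$$
\end{lemma}

\begin{proof}
The operator $T^{\ell+1}$ adds $(\ell+1)\theta$ to weights, and a $\GL(V)$-weight vector maps to zero in $A(\vl)$ unless its weight has the form $(k,\dots,k)$. By (CB1) and (CB2), it is therefore enough to show that $V_{\vl}$ has no weight
$$(k-\ell-1,\ k,\ \dots,\ k,\ k+\ell+1).$$
The entries of any weight of $V_{\vl}$ add up to $\sum_i|\lambda_i|$, and lie between $\sum_i\lambda_i^{(r+1)}\geq0$ and $\sum_i\lambda_i^{(1)}$. In case (a) we would have $k<\ell+1$, making the first entry negative. In case (b) no two entries can differ by $2(\ell+1)$.
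\end{proof}

\section{The determinant pairing}\label{determinant}

Put $W=\C^{\ell+1}$ and $N=(r+1)(\ell+1)$. We write $W_\mu$ for the irreducible $\GL(W)$-modules, and mark the transposed data by a prime:
$$A'(\vl)=A_{\sL_{\ell+1},\vl^T},\qquad \bA'(\vl)=\bA_{\sL_{\ell+1},\vl^T},\qquad \bV'(\vl)=\bV_{\sL_{\ell+1},\vl^T,r}.$$

\subsection{Classical duality}
The standard bases identify $\bigwedge^N(V\otimes W)$ with $\C$. Define a bilinear form on $V^{\otimes N}\times W^{\otimes N}$ by
\begin{equation}\label{pairing}
B(v_1\otimes\dots\otimes v_N,\ w_1\otimes\dots\otimes w_N)=\bigwedge_{j=1}^N(v_j\otimes w_j)=\det\bigl(v_j^{(p)}w_j^{(q)}\bigr).
\end{equation}
The columns of the matrix are indexed by $j$, and its rows by the pairs $(p,q)$ with $1\leq p\leq r+1$ and $1\leq q\leq\ell+1$.

Suppose that each $\lambda_i$ has at most $r+1$ rows and $\ell+1$ columns, and that $\sum|\lambda_i|=N$. Number all the boxes from $1$ to $N$, one diagram after another, and give the $\lambda_i^T$ the transposed numbering. By (R2), the idempotents $c=\prod_ic_{\lambda_i}$ and $c'=\prod_ic_{\lambda_i^T}$ of $\C[S_N]$ give identifications
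$$V_{\vl}=c\,V^{\otimes N},\qquad W_{\vl^T}=c'\,W^{\otimes N}.$$

\begin{lemma}\label{perfect}
For such $\vl$, the form $B$ induces a perfect pairing $A(\vl)\times A'(\vl)\to\C$.
\end{lemma}

\begin{proof}
The form $B$ is nonzero, and is invariant under $\SL(V)$ and $\SL(W)$ separately. So it descends to a nonzero pairing of the spaces of coinvariants $M=(V^{\otimes N})_{\sL_{r+1}}$ and $M'=(W^{\otimes N})_{\sL_{\ell+1}}$. By (R1), $M$ is an irreducible $S_N$-module, since only the $(r+1)\times(\ell+1)$ rectangle contributes to it. Likewise $M'$ is irreducible.

Let $\dagger$ be the anti-automorphism of $\C[S_N]$ with $g^\dagger=\sgn(g)g^{-1}$. Permuting columns in \eqref{pairing} gives
$$B(av,w)=B(v,a^\dagger w),\qquad a\in\C[S_N].$$
Hence the left and right kernels of $B$ on $M\times M'$ are proper submodules, and so are zero. The map $\dagger$ reverses the two factors of a Young symmetrizer, and exchanges symmetrization with antisymmetrization. Thus $c^\dagger=c'$. A perfect pairing restricts to a perfect pairing between the images of adjoint idempotents, and here these images are $cM=A(\vl)$ and $c'M'=A'(\vl)$.
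\end{proof}

\subsection{Orthogonality of the kernels}
Call a diagram \emph{small} if it has at most $r$ rows and at most $\ell$ columns. Call a tuple \emph{critical} if it consists of three or more small diagrams, with $N$ boxes in all. This is exactly the hypothesis of Theorem \ref{main}.

For critical $\vl$, let $\bK$ and $\bK'$ be the kernels of $\bA(\vl)\to\bV(\vl)$ and $\bA'(\vl)\to\bV'(\vl)$. They are subbundles, by (CB1).

\begin{lemma}\label{rows}
If $\vl$ is critical, then $B(\bK,\bK')=0$ on $\Mbar$.
\end{lemma}

\begin{proof}
As $\Mo$ is dense in the variety $\Mbar$, it is enough to work at a point given by distinct $z_1,\dots,z_n\in\C$. Put $x_j=z_i$ when box number $j$ belongs to $\lambda_i$. Let $X=\sum_{j=1}^Nx_je_j$ act on $V^{\otimes N}$, and let $Y$ be the operator on $W^{\otimes N}$ defined in the same way for $\sL_{\ell+1}$. On $V_{\vl}$ and $W_{\vl^T}$ they restrict to the operators of (CB2). So it suffices to show that
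$$B(X^{\ell+1}v,\,Y^{r+1}w)=0$$
for $v=v_1\otimes\dots\otimes v_N$ and $w=w_1\otimes\dots\otimes w_N$.

Up to a nonzero factor, this number is the coefficient of $s^{\ell+1}t^{r+1}$ in $B(\exp(sX)v,\exp(tY)w)$. That polynomial is the determinant \eqref{pairing} after the substitutions
$$v_j^{(1)}\mapsto v_j^{(1)}+s\,x_jv_j^{(r+1)},\qquad w_j^{(1)}\mapsto w_j^{(1)}+t\,x_jw_j^{(\ell+1)}.$$
The variable $s$ occurs only in the $\ell+1$ rows $(1,q)$, and $t$ only in the $r+1$ rows $(p,1)$. Each row has degree at most one in each variable. By multilinearity in the rows, the coefficient of $s^{\ell+1}t^{r+1}$ is therefore the determinant \eqref{pairing} after the substitutions
$$v_j^{(1)}\mapsto x_jv_j^{(r+1)},\qquad w_j^{(1)}\mapsto x_jw_j^{(\ell+1)}.$$
In this matrix the rows $(1,\ell+1)$ and $(r+1,1)$ both have $j$th entry $x_jv_j^{(r+1)}w_j^{(\ell+1)}$. So the determinant is zero.
\end{proof}

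\section{Proof of Proposition \ref{identities}, Part (a)}

By Lemma \ref{perfect}, $\dim A(\vl)=\dim A'(\vl)$. It remains to show that the \emph{defect}
$$\delta(\vl)=\rk\bV(\vl)+\rk\bV'(\vl)-\dim A(\vl)$$
of a critical tuple is zero. We keep $r$ and $\ell$ fixed and let the length of the tuple vary. Lemmas \ref{perfect} and \ref{rows} give
\begin{equation}\label{positive}
\delta(\vl)=\dim A(\vl)-\rk\bK-\rk\bK'\ \geq\ 0.
\end{equation}

\subsection{A Pieri rule for the defect}

\begin{lemma}\label{recursion}
If $(\mu,\square,\vn)$ is a critical tuple with at least four entries, then
\begin{equation}\label{pieri}
\delta(\mu,\square,\vn)=\sum_{\substack{\lambda\in\mu+\square\\ \lambda\ \mathrm{small}}}\delta(\lambda,\vn).
\end{equation}
\end{lemma}

\begin{proof}
Each $\lambda\in\mu+\square$ is of exactly one of three kinds: small, \emph{tall} (it has $r+1$ rows), or \emph{wide} (it has $\ell+1$ columns). It lies in $P_\ell(\sL_{r+1})$ if and only if it is not wide.

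For $\eta\in P_\ell(\sL_{r+1})$ we have $(\mu,\theta)+(\square,\theta)+(\eta^*,\theta)\leq2\ell+1$. By Lemma \ref{weights}(b), $\rk\bV(\mu,\square,\eta^*)$ is then $\dim A(\mu,\square,\eta^*)$, the multiplicity of the $\sL_{r+1}$-module $V_\eta$ in $V_\mu\otimes V$. So (CB3) and (R3) give the first formula below. The second is the same formula for the transposed data, and the third is (R3). All sums are over $\lambda\in\mu+\square$.
\begin{align*}
\rk\bV(\mu,\square,\vn)&=\sum_{\lambda\ \text{small or tall}}\rk\bV(\lambda,\vn),\\
\rk\bV'(\mu,\square,\vn)&=\sum_{\lambda\ \text{small or wide}}\rk\bV'(\lambda,\vn),\\
\dim A(\mu,\square,\vn)&=\sum_{\text{all }\lambda}\dim A(\lambda,\vn).
\end{align*}
Subtract the third from the sum of the first two. A small $\lambda$ contributes $\delta(\lambda,\vn)$.

A tall $\lambda$ contributes $\rk\bV(\lambda,\vn)-\dim A(\lambda,\vn)$. Deleting the first column of $\lambda$ changes neither term, and leaves fewer than $N$ boxes in all. So the contribution is zero by Lemma \ref{weights}(a).

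A wide $\lambda$ contributes $\rk\bV'(\lambda,\vn)-\dim A(\lambda,\vn)$, which equals $\rk\bV'(\lambda,\vn)-\dim A'(\lambda,\vn)$ by Lemma \ref{perfect}. This is zero by the same argument for $\sL_{\ell+1}$, since $\lambda^T$ has a column of length $\ell+1$.
\end{proof}

\subsection{The defect is zero}
Suppose that some critical tuple has positive defect.

We first take its diagrams apart. Let $(\lambda,\vn)$ have positive defect, with $|\lambda|\geq2$, and remove a corner box of $\lambda$ to obtain $\mu$. By \eqref{positive} and \eqref{pieri},
$$\delta(\mu,\square,\vn)\geq\delta(\lambda,\vn)>0.$$
Reordering and repeating, we reach a critical tuple of positive defect in which every entry is $\square$ or empty.

We now put the boxes back together. Consider the critical tuples of positive defect in which every entry after the first is $\square$ or empty, and choose one whose first entry $\mu$ has as many boxes as possible. Since $\mu$ is small, the number of later entries equal to $\square$ is
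$$N-|\mu|\ \geq\ N-r\ell\ =\ r+\ell+1\ \geq\ 3.$$
After reordering, the tuple is $(\mu,\square,\vn)$ and has at least four entries. By \eqref{pieri}, $\delta(\lambda,\vn)>0$ for some small $\lambda\in\mu+\square$, which contradicts the choice of $\mu$.

Hence, by \eqref{positive}, every critical tuple has defect zero. \qed

\section{Proof of Theorem \ref{main}}

We omit $\vl$ from the notation. By Lemma \ref{perfect}, $B$ gives an isomorphism $\bA'\xrightarrow{\sim}\bA^*$. By Lemma \ref{rows}, it carries the subbundle $\bK'$ into the annihilator of $\bK$, which is the subbundle $\bV^*\subseteq\bA^*$. By Proposition \ref{identities}(a),
$$\rk\bK'=\rk\bA'-\rk\bV'=\rk\bV.$$
So $\bK'$ is carried onto $\bV^*$ in every fiber over $\Mbar$, and
$$\bA^*/\bV^*\ \cong\ \bA'/\bK'\ =\ \bV'.$$
This proves Theorem \ref{main}. As $\bA$ is trivial, $c_1(\bV')=-c_1(\bV^*)=c_1(\bV)$, which is Proposition \ref{identities}(b). \qed

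\section{Comparison with the original duality map}\label{comparison}

This section is not used above. We check that $B$ is proportional to the pairing defined in \cite[Section 8.1]{BGM15}, which induces the isomorphism of that paper.

Given complete flags $F^i_\bullet$ on $V$ and $G^i_\bullet$ on $W$, put $U_i=\sum_pF^i_p\otimes G^i_{\lambda_i^{(p)}}$. This is a subspace of $V\otimes W$ of dimension $|\lambda_i|$. The pairing of \cite{BGM15} corresponds, under the Borel--Weil theorem, to the determinant of the restriction map
$$\operatorname{Hom}(V,W^*)=(V\otimes W)^*\longrightarrow\bigoplus_iU_i^*.$$
Let $u_i\in\bigwedge^{|\lambda_i|}(V\otimes W)$ be the wedge of the standard basis vectors indexed by the boxes $(p,q)$ of $\lambda_i$. It spans $\det U_i$ when the flags are the standard ones. Let $\xi_i\in V_{\lambda_i}$ and $\zeta_i\in W_{\lambda_i^T}$ be highest weight vectors. Then, up to a nonzero constant, that pairing is the bilinear form determined by
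\begin{equation}\label{old}
\Bigl(\bigotimes_ig_i\xi_i,\ \bigotimes_ih_i\zeta_i\Bigr)\longmapsto\bigwedge_i(g_i\otimes h_i)u_i,\qquad g_i\in\GL(V),\ h_i\in\GL(W).
\end{equation}

On the other hand, $B$ is the wedge product of the $\GL(V)\times\GL(W)$-equivariant maps
$$m_i:V_{\lambda_i}\otimes W_{\lambda_i^T}\subseteq(V\otimes W)^{\otimes|\lambda_i|}\longrightarrow{\textstyle\bigwedge}^{|\lambda_i|}(V\otimes W).$$
A diagram $\lambda$ is the only set of pairs $(p,q)$ with row sizes $\lambda$ and column sizes $\lambda^T$: the first column must meet every nonempty row, and one removes it and continues by induction. So $u_i$ spans the weight space of weight $(\lambda_i,\lambda_i^T)$, and $m_i(\xi_i\otimes\zeta_i)=\kappa_iu_i$ for some scalar $\kappa_i$. By equivariance, $B$ is $\prod_i\kappa_i$ times the form \eqref{old}. This factor is nonzero by Lemma \ref{perfect}, unless $A(\vl)=0$, in which case there is nothing to compare. In particular, the numbering of the boxes in Section \ref{determinant} affects the isomorphism of Theorem \ref{main} only by a nonzero constant.

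\begin{thebibliography}{BGM16}

\bibitem[Bea96]{Bea96}
A.~Beauville, Conformal blocks, fusion rules and the Verlinde formula, in \emph{Proceedings of the Hirzebruch 65 Conference on Algebraic Geometry}, Israel Math. Conf. Proc. 9 (1996), 75--96.

\bibitem[Bel04]{Bel04}
P.~Belkale, Invariant theory of $\GL(n)$ and intersection theory of Grassmannians, \emph{Int. Math. Res. Not.} (2004), no.~69, 3709--3721.

\bibitem[Bel08]{Bel08}
P.~Belkale, Quantum generalization of the Horn conjecture, \emph{J. Amer. Math. Soc.} 21 (2008), 365--408.

\bibitem[BGM15]{BGM15}
P.~Belkale, A.~Gibney and S.~Mukhopadhyay, Vanishing and identities of conformal blocks divisors, \emph{Algebr. Geom.} 2 (2015), 62--90; arXiv:1308.4906.

\bibitem[BGM16]{BGM16}
P.~Belkale, A.~Gibney and S.~Mukhopadhyay, Nonvanishing of conformal blocks divisors on $\Mbar$, \emph{Transform. Groups} 21 (2016), 329--353; arXiv:1410.2459.

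\bibitem[CGH21]{CGH21}
L.~Chen, A.~Gibney, L.~Heller, E.~Kalashnikov, H.~Larson and W.~Xu, On an equivalence of divisors on $\Mbar$ from Gromov--Witten theory and conformal blocks, arXiv:2107.00174.

\bibitem[Fak12]{Fak12}
N.~Fakhruddin, Chern classes of conformal blocks, in \emph{Compact moduli spaces and vector bundles}, Contemp. Math. 564 (2012), 145--176; arXiv:0904.2918.

\bibitem[FH91]{FH91}
W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[FSV95]{FSV95}
B.~Feigin, V.~Schechtman and A.~Varchenko, On algebraic equations satisfied by hypergeometric correlators in WZW models. II, \emph{Comm. Math. Phys.} 170 (1995), 219--247.

\bibitem[GW90]{GW90}
F.~Goodman and H.~Wenzl, Littlewood--Richardson coefficients for Hecke algebras at roots of unity, \emph{Adv. Math.} 82 (1990), 244--265.

\bibitem[How95]{How95}
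R.~Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, in \emph{The Schur lectures (1992)}, Israel Math. Conf. Proc. 8 (1995), 1--182.

\bibitem[Pau96]{Pau96}
C.~Pauly, Espaces de modules de fibr\'es paraboliques et blocs conformes, \emph{Duke Math. J.} 84 (1996), 217--235.

\bibitem[RV11]{RV11}
R.~Rim\'anyi and A.~Varchenko, Conformal blocks in the tensor product of vector representations and localization formulas, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 20 (2011), 71--97; arXiv:0911.3253.

\bibitem[TUY89]{TUY89}
A.~Tsuchiya, K.~Ueno and Y.~Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, \emph{Adv. Stud. Pure Math.} 19 (1989), 459--566.

\bibitem[Wit95]{Wit95}
E.~Witten, The Verlinde algebra and the cohomology of the Grassmannian, in \emph{Geometry, topology, \& physics}, Int. Press, 1995, 357--422.

\end{thebibliography}

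\end{document}
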